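\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\mk}{mk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sa}{_{\mathrm{sa}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bbR}{\mathbb{R}}

\begin{document}

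\title{Convergence of free loop algebras from a bijection of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguilar, Hartglass, and Penneys made the free loop algebra of a vertex-weighted pointed graph into a compact quantum metric space.
They showed that, for an adjusted Lip-norm, local uniform convergence of graphs implies quantum Gromov-Hausdorff convergence.

We give a short elementary proof.
When two graphs share a ball of radius $R$, cutting each loop at its first visit to distance $R$ produces a unitary between their loop spaces.
This unitary places both algebras on one Hilbert space, where their Lipschitz unit balls are close in operator norm.
If the weights on the ball differ by at most $\delta$, the distance is at most $7R^{-1/3}+4R\delta$.

As an application, we obtain a rate of convergence for the Guionnet-Jones-Shlyakhtenko $\rm C^*$-algebras of the Temperley-Lieb-Jones planar algebras.
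\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Connes observed that a Dirac operator measures distances between the states of a $\rm C^*$-algebra \cite{Con89}.
Rieffel developed this into the theory of compact quantum metric spaces, which can be compared using his \emph{quantum Gromov-Hausdorff distance} $\dist_q$ \cite{Rie98,Rie04}.
The Haagerup-type condition of Ozawa and Rieffel supplies many non-nuclear examples, coming from hyperbolic groups and free products \cite{OR05}, free graph algebras \cite{AHP22}, Iwahori-Hecke algebras \cite{KP25}, and $q$-Gaussians \cite{JL26}.
In this article, we give a simpler proof of the convergence theorem of Aguilar, Hartglass, and Penneys \cite{AHP22}.

Let $\Gamma$ be a connected, locally finite graph with a vertex weighting $\mu\geq 1$ and a base point $v_0$ of weight $1$.
Its \emph{free loop algebra} $\cS_0=\cS_0(\Gamma,\mu)$ \cite{HP17} acts on the $\ell^2$-space of loops at $v_0$, and it has a dense $*$-subalgebra $A$ with a basis of \emph{Wick words}, one for each loop.
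The \emph{number operator} $N$ multiplies a loop by its length.

\begin{thmalpha}[\cite{AHP22}]
\label{thm:A}
The seminorm $L(x)=\|[N,x]\|$ is a Lip-norm on $A$, so $(\cS_0,A,L)$ is a compact quantum metric space.
\end{thmalpha}

The convergence theorem concerns an adjusted Lip-norm $\cL$, which agrees with $L$ on combinations of loops of a single length (Definition \ref{defn:Adjusted}).
The last sentence of the following statement is the main theorem of \cite{AHP22}.
Our proof gives it in quantitative form.

\begin{thmalpha}
\label{thm:B}
Let $R\geq 1$ be an integer.
Suppose a pointed isomorphism identifies the balls of radius $R$ in $(\Gamma,\mu)$ and $(\Gamma',\mu')$, and that $|\mu-\mu'|\leq\delta$ on this ball.
Then
\[
\dist_q\big((\cS_0,A,\cL),(\cS_0',A',\cL')\big)\leq 7R^{-1/3}+4R\delta .
\]
Consequently, whenever $(\Gamma_n,\mu_n)\to(\Gamma,\mu)$ locally uniformly, the spaces $(\cS_0(\Gamma_n,\mu_n),A(\Gamma_n,\mu_n),\cL_n)$ tend to $(\cS_0(\Gamma,\mu),A(\Gamma,\mu),\cL)$ in $\dist_q$.
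\end{thmalpha}

The proof in \cite{AHP22}, which is the only earlier one we know, first replaces each algebra by a finite dimensional truncation, using estimates from \cite{OR05} and a theorem of Latr\'emoli\`ere \cite[Thm.~6.3]{Lat16}.
It then compares the truncations using a lemma on convex hulls and Rieffel's theorem on continuous fields of order unit spaces \cite[Thm.~11.2]{Rie04}.
This last step requires convergence of the norms of operators acting on different Hilbert spaces, each containing arbitrarily long loops.
That convergence is stated in \cite{AHP22} as a consequence of the convergence of the weights.

We replace these steps by one observation.
A short Wick word changes only the beginning of a loop, and it never reads what comes after the first visit to distance $R$.
We may therefore exchange these unread endings in $\Gamma$ for those in $\Gamma'$ by \emph{arbitrary} bijections, with no regard for length (Lemma \ref{lem:Unitary}).
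Both algebras then act on one Hilbert space, where the short Wick words are combinations of the same partial isometries, and we compare them by subtracting.
Long words are negligible by the estimate which proves Theorem \ref{thm:A}.
That estimate is due in substance to Haagerup \cite{Haa79} and Ozawa-Rieffel \cite{OR05}, and we prove it in full.

Beyond the construction of the algebras, the only result we quote in proving Theorems \ref{thm:A} and \ref{thm:B} is Rieffel's characterization of Lip-norms by total boundedness.
Comparing Lipschitz balls inside a common space is a standard method \cite{Li06,KL09}; the point here is that the common space can be written down directly.
We do not address the question from \cite{AHP22} of whether convergence also holds for the unadjusted Lip-norm $L$.

\subsection*{Application to subfactor theory}

The Guionnet-Jones-Shlyakhtenko (GJS) $\rm C^*$-algebra of a factor planar algebra is the free loop algebra of its principal graph \cite{GJS10,HP14}.
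Theorem \ref{thm:B} adds a rate to the convergence proved in \cite{AHP22} for the Temperley-Lieb-Jones (TLJ) planar algebras.

\begin{coralpha}
\label{cor:C}
With the adjusted Lip-norms, the GJS $\rm C^*$-algebras of TLJ at $q=\exp(\pi i/(n+1))$ and at $q=1$ are at quantum Gromov-Hausdorff distance $O(n^{-2/13})$.
\end{coralpha}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}

\subsection{Compact quantum metric spaces}

We follow \cite{Rie04}.
Our order unit spaces are real subspaces $V\subseteq B(\cH)\sa$ containing $1$, with the inherited order and norm.
The state space $S(V)$ consists of the functionals $\phi$ with $\|\phi\|=\phi(1)=1$.

\begin{defn}
A seminorm $L$ on $V$ with kernel $\bbR1$ is a \emph{Lip-norm} if
\[
\mk_L(\phi,\psi)=\sup\{|\phi(x)-\psi(x)| : L(x)\leq 1\}
\]
metrizes the weak-$*$ topology on $S(V)$.
In this case, $(V,L)$ is a \emph{compact quantum metric space}.

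Given two such spaces, a Lip-norm $\widetilde L$ on $V\oplus V'$ is \emph{admissible} if $\inf_y\widetilde L(x,y)=L(x)$ and $\inf_x\widetilde L(x,y)=L'(y)$.
The distance $\dist_q(V,V')$ is the infimum, over admissible $\widetilde L$, of the Hausdorff distance between $S(V)$ and $S(V')$ in $(S(V\oplus V'),\mk_{\widetilde L})$.
\end{defn}

A triple such as $(\cS_0,A,L)$ stands for the order unit space $A\sa$ with the restriction of $L$.

\begin{prop}[{\cite[Thm.~1.8]{Rie98}; see also \cite[Prop.~1.3]{OR05}}]
\label{prop:Criterion}
Let $L$ be a seminorm on $V$ with kernel $\bbR1$, and let $\phi\in S(V)$.
Then $L$ is a Lip-norm exactly when $\{x\in V : L(x)\leq 1,\ \phi(x)=0\}$ is totally bounded in norm.
\end{prop}

The next lemma is a standard case of Rieffel's bridge construction \cite[\S5]{Rie04}; compare \cite{Li06,KL09}.

\begin{lem}
\label{lem:Bridge}
Let $(V,L)$ and $(V',L')$ be compact quantum metric spaces inside the same $B(\cH)\sa$, and let $\varepsilon>0$.
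Suppose that for each $x\in V$ there is a $y\in V'$ with
\begin{equation}
\label{eq:Partner}
L'(y)\leq L(x)
\qquad\text{and}\qquad
\|x-y\|\leq\varepsilon L(x),
\end{equation}
and likewise with the two spaces exchanged.
Then $\dist_q(V,V')\leq\varepsilon$.
\end{lem}
\begin{proof}
The seminorm $\widetilde L(x,y)=\max\{L(x),L'(y),\|x-y\|/\varepsilon\}$ has kernel $\bbR(1,1)$.
Fix a state $\omega$ of $B(\cH)$.
If $\widetilde L(x,y)\leq1$ and $\omega(x)=0$, then $|\omega(y)|\leq\varepsilon$, while $x$ and $y-\omega(y)1$ lie in fixed totally bounded sets.
So $\widetilde L$ is a Lip-norm by Proposition \ref{prop:Criterion}, and it is admissible by \eqref{eq:Partner}.
By Hahn-Banach, a state of either space extends to a state $\phi$ of $B(\cH)\sa$, and $\mk_{\widetilde L}(\phi|_V,\phi|_{V'})\leq\varepsilon$ because $|\phi(x)-\phi(y)|\leq\|x-y\|$.
\end{proof}

\subsection{Free loop algebras}

We work in the setting of \cite[\S3]{AHP22}.

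\begin{assumption}
Graphs are undirected, connected, and locally finite.
Multiple edges and edges from a vertex to itself are allowed.
Each graph has a base point $v_0$ and a vertex weighting $\mu$ with $\mu(v)\geq\mu(v_0)=1$ for all $v$.
\end{assumption}

An edge between distinct vertices can be traversed in two ways, and an edge from a vertex to itself in one.
Paths are read from left to right.
A path $\sigma$ has a source $s(\sigma)$, a target $t(\sigma)$, a length $|\sigma|$, and a reversal $\sigma\op$.
A \emph{loop} is a path from $v_0$ to $v_0$.
The loops, including the empty loop $\Omega$, form the standard orthonormal basis of a Hilbert space $\cH_0$, and the number operator is given by $N\sigma=|\sigma|\sigma$.

Whenever we index by a pair $(\rho,\tau)$, we mean two paths with source $v_0$ and a common target.
Let $T_{\rho,\tau}$ be the partial isometry on $\cH_0$ which sends each loop $\tau\gamma$ to $\rho\gamma$ and kills the loops which do not begin with $\tau$.

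\begin{defn}
The \emph{Wick word} of a loop $\sigma$ is the following sum over the $|\sigma|+1$ ways to cut it:
\begin{equation}
\label{eq:Wick}
Y_\sigma=\sum_{\sigma=\rho\tau\op}\mu(t(\rho))^{-1/2}\,T_{\rho,\tau}.
\end{equation}
Let $W_k$ be the span of the finitely many $Y_\sigma$ with $|\sigma|=k$, and let $A=\sum_{k\geq0}W_k$.
The \emph{free loop algebra} $\cS_0$ is the norm closure of $A$.
\end{defn}

From \eqref{eq:Wick} we have $Y_\Omega=1$, $Y_\sigma^*=Y_{\sigma\op}$, and $Y_\sigma\Omega=\sigma$.
Thus each $x\in A$ has a unique expansion $x=\sum b_\sigma Y_\sigma$.
We write $x_k$ for its component in $W_k$, and we set
\[
\tr(x)=\langle x\Omega,\Omega\rangle=b_\Omega
\qquad\text{and}\qquad
\|x\|_2=\|x\Omega\|=\Big(\sum|b_\sigma|^2\Big)^{1/2}.
\]

\begin{rem}
This is the algebra of \cite{HP17,AHP22} in the GNS representation of its faithful trace.
In their notation, $\ell(\rho)$ prepends the path $\rho$, $a_\rho=(\mu(s(\rho))/\mu(t(\rho)))^{1/4}$, and $\cS_0$ is the corner at $v_0$ of the algebra generated by the vertex projections and the edge elements $X_\epsilon=a_\epsilon\ell(\epsilon)+a_\epsilon^{-1}\ell(\epsilon\op)^*$.
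The Wick word of any path is $Y_\sigma=\sum_{\sigma=\rho\tau}a_\rho a_\tau^{-1}\ell(\rho)\ell(\tau\op)^*$, which is \eqref{eq:Wick} for a loop.
Expanding shows that $X_\epsilon Y_\sigma-Y_{\epsilon\sigma}$ is $a_\epsilon^{-2}Y_{\gamma}$ if $\sigma=\epsilon\op\gamma$, and zero otherwise.
By induction on length, $A$ is the polynomial subalgebra of $\cS_0$.
We will not use its multiplication.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Free loop algebras and quantum Gromov-Hausdorff distance}

\subsection{The number operator gives a Lip-norm}

We begin with a version of Haagerup's estimate \cite[Lem.~1.3]{Haa79}, which plays the same role as the one in \cite[\S3.1]{AHP22}.

\begin{lem}
\label{lem:Block}
For fixed $i,j\geq0$ and any scalars $c_{\rho,\tau}$ indexed by the pairs with $|\rho|=i$ and $|\tau|=j$,
\[
\Big\|\sum c_{\rho,\tau}T_{\rho,\tau}\Big\|\leq\Big(\sum|c_{\rho,\tau}|^2\Big)^{1/2}.
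\]
\end{lem}
\begin{proof}
Let $\xi,\eta$ be unit vectors, and write $\xi_\tau$ for the part of $\xi$ supported on loops beginning with $\tau$.
Then $|\langle T_{\rho,\tau}\xi,\eta\rangle|\leq\|\xi_\tau\|\|\eta_\rho\|$.
A loop has at most one initial segment of each length, so $\sum_{\rho,\tau}\|\xi_\tau\|^2\|\eta_\rho\|^2\leq1$.
Now apply Cauchy-Schwarz.
\end{proof}

\begin{nota}
For $x=\sum b_\sigma Y_\sigma\in A$, the part of $x_k$ which changes lengths by $d$ is
\begin{equation}
\label{eq:Pieces}
x_{k,d}=\sum_{\substack{|\rho|+|\tau|=k\\ |\rho|-|\tau|=d}}b_{\rho\tau\op}\,\mu(t(\rho))^{-1/2}\,T_{\rho,\tau}.
\end{equation}
Here $|\rho|$ and $|\tau|$ are fixed, and each loop of length $k$ contributes at most one term.
Only the $k+1$ values $d=-k,-k+2,\dots,k$ occur.
Since $[N,T_{\rho,\tau}]=(|\rho|-|\tau|)T_{\rho,\tau}$, we have finite sums
\begin{equation}
\label{eq:Commutator}
x=\sum_{k,d}x_{k,d}
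\qquad\text{and}\qquad
[N,x]=\sum_{k,d}d\,x_{k,d}.
\end{equation}
In particular, $L(x)=\|[N,x]\|$ is finite.
\end{nota}

The rest of this subsection is the argument of \cite[\S\S2--3]{OR05}, with a scalar Parseval identity in place of the operator-valued convolution used there.

\begin{prop}
\label{prop:Estimates}
For $x\in A$ and every integer $M\geq1$,
\[
\text{\rm(a)}\ \ \|x_{k,d}\|\leq\|x_k\|_2,
\qquad
\text{\rm(b)}\ \ \sum_k k^2\|x_k\|_2^2\leq L(x)^2,
\qquad
\text{\rm(c)}\ \ \Big\|\sum_{|d|>M}\sum_k x_{k,d}\Big\|\leq\sqrt{\frac2M}\,L(x).
\]
\end{prop}
\begin{proof}
Part (a) follows from Lemma \ref{lem:Block} since $\mu\geq1$, and (b) follows from $[N,x]\Omega=\sum_k k\,x_k\Omega$.
For (c), take unit vectors $\xi,\eta$ and set $c_d=\sum_k\langle x_{k,d}\xi,\eta\rangle$.
The trigonometric polynomial
\[
u\longmapsto\langle e^{iuN}[N,x]e^{-iuN}\xi,\eta\rangle=\sum_d d\,c_d\,e^{idu}
\]
is bounded by $L(x)$, so $\sum_d d^2|c_d|^2\leq L(x)^2$ by Parseval.
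As $\sum_{|d|>M}d^{-2}\leq 2/M$, Cauchy-Schwarz gives $\sum_{|d|>M}|c_d|\leq\sqrt{2/M}\,L(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By (b), the kernel of $L$ consists of the scalars.
Suppose $L(x)\leq1$ and $\tr(x)=0$.
By (b) and Cauchy-Schwarz, $\sum_{k>K}\|x_k\|_2\leq K^{-1/2}$ for all $K\geq1$.
Hence (a) and (c) give
\[
\Big\|x-\sum_{|d|\leq M}\sum_{k\leq K}x_{k,d}\Big\|\leq\sqrt{\frac2M}+\frac{2M+1}{\sqrt K}.
\]
Choosing $M$ and then $K$ makes the right side as small as we like.
Since each $\|x_{k,d}\|\leq1$, the double sum stays in a bounded subset of the span of the finitely many $T_{\rho,\tau}$ with $|\rho|+|\tau|\leq K$.
So the set of such $x$ is totally bounded, and Proposition \ref{prop:Criterion} applies.
\end{proof}

\begin{cor}
\label{cor:Long}
If $k\geq1$ and $x\in W_k$, then $\|x\|\leq 2L(x)$ and $\|x\|\leq 7k^{-1/3}L(x)$.
\end{cor}
\begin{proof}
By (a) and (b), each of the $k+1$ pieces $x_{k,d}$ has norm at most $L(x)/k$, which gives the first bound.
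Together with (c), this also gives $\|x\|\leq\big((2M+1)/k+\sqrt{2/M}\,\big)L(x)$.
Take $M=\lceil k^{2/3}\rceil$, so that $2M+1\leq5k^{2/3}$.
\end{proof}

\subsection{Pointed graphs with a common ball}

Let $\Gamma(R)$ denote the ball of radius $R$ about $v_0$, which is a finite pointed graph.

\begin{defn}[{\cite[\S3.2]{AHP22}}]
\label{defn:Convergence}
We say $(\Gamma_n,\mu_n)\to(\Gamma,\mu)$ \emph{locally uniformly} if for each $R$ there are pointed isomorphisms $\varphi_n^R:\Gamma_n(R)\to\Gamma(R)$, defined for all large $n$, such that $\mu_n\circ(\varphi_n^R)^{-1}\to\mu$ pointwise on $\Gamma(R)$.
(In \cite{AHP22}, the isomorphisms are also required to be compatible as $R$ varies. We will not need this.)
\end{defn}

The following lemma is the key step.
It is in the spirit of the Wold decomposition for Toeplitz-Cuntz-Krieger families (\cite[\S2]{JK05}, \cite[Thm.~3.2]{DS18}), but we need none of that theory.
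Primes denote the objects attached to a second graph $\Gamma'$.

\begin{lem}
\label{lem:Unitary}
Suppose $R\geq1$ and $\Gamma(R)$ is identified with $\Gamma'(R)$ by a pointed isomorphism.
Then there is a unitary $U:\cH_0\to\cH_0'$ such that $U^*T'_{\rho,\tau}U=T_{\rho,\tau}$ whenever $|\rho|,|\tau|<R$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the (possibly empty) set of vertices at distance exactly $R$ from $v_0$.
Call a path starting at $v_0$ a \emph{head} if it ends in $\Sigma$ and does not meet $\Sigma$ earlier.
Every loop either avoids $\Sigma$, or factors uniquely as $h\gamma$, where $h$ is a head and $\gamma$ is an arbitrary path from $t(h)$ to $v_0$.
The heads and the loops avoiding $\Sigma$ lie in the ball, so they are the same for both graphs.

For $w\in\Sigma$, the set of paths from $w$ to $v_0$ is countably infinite in each graph, since one may go back and forth along an edge any number of times.
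Choose any bijection $\beta_w$ from this set for $\Gamma$ to this set for $\Gamma'$, and define
\[
U\sigma=\sigma\quad\text{if $\sigma$ avoids $\Sigma$},
\qquad\qquad
U(h\gamma)=h\,\beta_{t(h)}(\gamma).
\]
This is a bijection of orthonormal bases, so it defines a unitary.

Now let $|\rho|,|\tau|<R$, so that $\rho$ and $\tau$ avoid $\Sigma$.
The operators $T_{\rho,\tau}$ and $T'_{\rho,\tau}$ preserve the span of the loops avoiding $\Sigma$ and agree there.
A head $h$ has length at least $R>|\tau|$, so $h\gamma$ begins with $\tau$ exactly when $h$ does.
If $h$ does not, both $UT_{\rho,\tau}$ and $T'_{\rho,\tau}U$ kill $h\gamma$.
If $h=\tau g$, then $\rho g$ is a head with the same target $w$, and
\[
UT_{\rho,\tau}(h\gamma)=\rho g\,\beta_w(\gamma)=T'_{\rho,\tau}U(h\gamma).
\qedhere
\]
\end{proof}

The unitary $U$ need not intertwine $N$ and $N'$.
This does no harm, because \eqref{eq:Commutator} expresses the commutators in terms of the $T_{\rho,\tau}$ alone.

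\subsection{Convergence for the adjusted Lip-norm}

\begin{defn}[{\cite[\S3.3]{AHP22}}]
\label{defn:Adjusted}
Let $\cC$ be the norm closed convex hull of the union of the sets $B_k=\{x\in W_k : L(x)\leq1\}$ for $k\geq0$.
The \emph{adjusted Lip-norm} is the Minkowski functional $\cL(x)=\inf\{r>0 : x\in r\,\cC\}$.
\end{defn}

\begin{lem}
\label{lem:Sum}
For $x\in A$, we have $\cL(x)=\sum_k L(x_k)$.
In particular, $\cL$ is a Lip-norm on $A$.
\end{lem}
\begin{proof}
Since $\cL$ is subadditive and $\cL\leq L$ on each $W_k$, we have $\cL(x)\leq\sum_kL(x_k)$.
Conversely, for each $K$, the seminorm $x\mapsto\sum_{k\leq K}L(x_k)$ is norm continuous on $A$, as $\|x_k\|_2\leq\|x\|$ and $\dim W_k<\infty$.
It is at most $1$ on every $B_k$, hence on $\cC\cap A$, so it is at most $\cL$.
This proves the formula.
It follows that $\cL$ vanishes on the scalars and $\cL\geq L$, so $\cL$ is a Lip-norm by Theorem \ref{thm:A} and Proposition \ref{prop:Criterion}.
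\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Set $\varepsilon=7R^{-1/3}+4R\delta$.
Conjugating by the unitary of Lemma \ref{lem:Unitary}, we may assume that $A'$ and $N'$ act on $\cH_0$, and that $T'_{\rho,\tau}=T_{\rho,\tau}$ whenever $|\rho|,|\tau|<R$.
The hypotheses are symmetric in the two graphs.
So by Lemma \ref{lem:Bridge}, it suffices to find for each $x\in A\sa$ a $y\in A'\sa$ with
\[
\cL'(y)\leq\cL(x)
\qquad\text{and}\qquad
\|x-y\|\leq\varepsilon\cL(x).
\]
The components $x_k$ are self-adjoint, and by Lemma \ref{lem:Sum} we may treat them separately and add the results.
Thus we assume $x\in W_k$, so that $\cL(x)=L(x)$.
If $k=0$, take $y=x$.
If $k\geq R$, take $y=0$ and use Corollary \ref{cor:Long}.

If $0<k<R$, the two graphs have the same loops of length $k$.
Write $x=\sum b_\sigma Y_\sigma$, and set $x'=\sum b_\sigma Y'_\sigma$, which is again self-adjoint.
The sums \eqref{eq:Pieces} for $x$ and $x'$ differ only in their weights, and $|\mu^{-1/2}-(\mu')^{-1/2}|\leq\delta$ on the ball because $\mu,\mu'\geq1$.
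By Lemma \ref{lem:Block} and Proposition \ref{prop:Estimates}(b),
\[
\|x_{k,d}-x'_{k,d}\|\leq\delta\|x\|_2\leq\delta L(x)/k.
\]
There are $k+1\leq\min\{2k,R\}$ values of $d$, each with $|d|\leq k$, so \eqref{eq:Commutator} yields
\[
\|x-x'\|\leq2\delta L(x)
\qquad\text{and}\qquad
\big\|[N,x]-[N',x']\big\|\leq R\delta L(x).
\]
Hence $y=x'/(1+R\delta)$ satisfies $\cL'(y)=L'(y)\leq L(x)$.
Using $\|x\|\leq2L(x)$, we also have
\[
\|x-y\|\leq\|x-x'\|+R\delta\|x\|\leq4R\delta L(x).
\]
This proves the bound.

Finally, suppose $(\Gamma_n,\mu_n)\to(\Gamma,\mu)$ locally uniformly, and fix $R$.
Since $\Gamma(R)$ is finite, the bound applies for all large $n$ with $\delta=\delta_n\to0$.
The limit superior of the distances is therefore at most $7R^{-1/3}$, and $R$ is arbitrary.
\end{proof}

\begin{rems}
\mbox{}
\begin{enumerate}
\item
We did not use the condition on $\mu$ which is imposed in \cite{AHP22} to make $\cS_0$ simple.
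\item
One may instead take the domain of $\cL$ to be $\{x\in\cS_0 : \cL(x)<\infty\}$.
Its unit ball $\cC$ is the closure of the unit ball in $A$, so the two versions are at distance zero by Lemma \ref{lem:Bridge}, and Theorem \ref{thm:B} holds for both.
\item
The proof bounds the Hausdorff distance between the two Lipschitz unit balls in faithful unital representations on one Hilbert space.
So Theorem \ref{thm:B} also holds for the operator Gromov-Hausdorff distance of \cite[\S3]{KL09}, directly from its definition.
\end{enumerate}
\end{rems}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to subfactor theory}

By \cite[Cor.~3.4]{HP14}, the GJS $\rm C^*$-algebra of a factor planar algebra is $\cS_0(\Gamma,\mu)$, where $\Gamma$ is the principal graph and $\mu$ is the quantum dimension.
For TLJ at $q=e^{i\theta}$ with $\theta=\pi/(n+1)$, this graph is the path on the vertices $1,\dots,n$, based at $1$, with weights $\mu_n(j)=\sin(j\theta)/\sin\theta\geq1$.
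At $q=1$, it is the infinite path on $1,2,\dots$ with weights $\mu(j)=j$.

\begin{proof}[Proof of Corollary \ref{cor:C}]
For $R<n$, the two balls of radius $R$ coincide and have vertices $1,\dots,R+1$.
Since $\mu_n(j)=\sum_{m=0}^{j-1}\cos((j-1-2m)\theta)$ and $1-\cos u\leq u^2/2$, we have $|\mu_n(j)-j|\leq j^3\theta^2/2$.
By Theorem \ref{thm:B}, the distance is at most
\[
7R^{-1/3}+\frac{2\pi^2R(R+1)^3}{(n+1)^2}.
\]
For $n\geq2$, take $R=\lfloor n^{6/13}\rfloor$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
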